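# Exact dimension of FK interfaces and breakdown of duality in the Ashkin-Teller model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the fractal dimension $d_{FK}$ of FK cluster boundaries along the whole critical line of the Ashkin-Teller (AT) model. It follows from a linear integral equation, and the same equation with the opposite sign of the kernel gives the thermal exponent. At the Fateev-Zamolodchikov point we find $d_{FK}\simeq1.610$, rather than the conjectured $8/5$. We also compute the dimension $d_s$ of spin interfaces to first order near the four-state Potts point. There $(d_s-1)(d_{FK}-1)$ departs linearly from $1/4$, so the Duplantier duality suggested by simulations of the AT model is only approximate.

## Introduction

The random curves of the critical Potts and $O(n)$ models are well understood through the Coulomb gas [1] and Schramm-Loewner evolution (SLE). In the Potts model, the dimensions of spin and Fortuin-Kasteleyn (FK) cluster boundaries obey Duplantier's relation [2]

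$$(d_s-1)(d_{FK}-1)=\tfrac14 .\tag{1}$$

Much less is known for conformal field theories (CFTs) with extended symmetry, where other degrees of freedom keep fluctuating across an interface.

The AT model is the simplest example. Its critical line, labelled by a coupling $g$, contains two decoupled Ising models ($g=2$), the Fateev-Zamolodchikov (FZ) point ($g=3$) and the four-state Potts model ($g=4$). Picco and Santachiara [3] measured $d_s$ and $d_{FK}$ along this line and concluded that (1) holds throughout. At the FZ point their data agreed with the values $17/12$ and $8/5$ proposed in [4].

The spin interface was studied further in [5–7], where an interpolating formula for $d_s$ was proposed and tested. Recent mathematical work relates AT random currents to the Gaussian free field [8] and proves conformal invariance at $g=4$ [9]. The current clusters have SLE$_4$-type boundaries and differ from the FK clusters of [3]. To our knowledge, $d_{FK}$ has been established only at the Ising and Potts points.

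In this paper we obtain it for every $g$. Let $f_\pm$ be the solutions on $[-\ell,\ell]$ of

$$f_\pm(s)\pm\int_{-\ell}^{\ell}k(s-s')f_\pm(s')\,ds'=1,\qquad k(s)=\frac1{4\pi\cosh(s/2)} .\tag{2}$$

Our main result is the parametric formula

$$\boxed{\;d_{FK}=2-\tfrac12 f_+(\ell)^2,\qquad \min(g,4/g)=f_-(\ell)^2\;}\tag{3}$$

with $\ell=0$ at the Potts point and $\ell=\infty$ at the decoupling point. Together with a first-order computation of $d_s$, it shows that (1) fails.

These results are derived by CFT and Bethe ansatz methods, and are not mathematical theorems. We state the assumptions where they enter, and test (3) against four results obtained by other means.

## The model

Two Ising spins on each site interact through

$$H=-\sum_{\langle ij\rangle}\big[K(\sigma_i\sigma_j+\tau_i\tau_j)+K_4\,\sigma_i\sigma_j\tau_i\tau_j\big].\tag{4}$$

On the square lattice the critical line is $\sinh2K=e^{-2K_4}$, with $2\cos(\pi g/4)=1-e^{4K_4}$. On the triangular lattice it extends down to $g=1$.

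Let $\mathcal E_{\sigma,\tau}$ be the energy operators and $\mu_{\sigma,\tau}$ the disorder operators. The dimensions of $\mathcal E_\sigma+\mathcal E_\tau$, $\mathcal E_\sigma-\mathcal E_\tau$ and $\mu_\sigma\mu_\tau$ are [1,10]

$$x_T=\frac2g,\qquad x_{CR}=\frac g2,\qquad x_P=\frac1{2g}.\tag{5}$$

The spin interface is a domain wall of $\sigma$, denoted $(12|34)$ in [3]. The FK clusters are those of $\sigma$, built with the local couplings $K+K_4\tau_i\tau_j$ [3,11]. In both cases $d=2-x$, where $x$ is the dimension of the operator creating two legs of the curve.

In the continuum, the critical line is generated from $g=2$ by the perturbation $\lambda\,\mathcal E_\sigma\mathcal E_\tau$. A Kramers-Wannier transformation of $\tau$ alone reverses the sign of $\lambda$ and exchanges $x_T$ with $x_{CR}$. It acts neither on $\sigma$ nor on its bonds. Hence

$$d_s(g)=d_s(4/g),\qquad d_{FK}(g)=d_{FK}(4/g).\tag{6}$$

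## Spin cluster interfaces

To test (1) we need only the slope of $d_s$ at an end of the line. At $g=1$ on the triangular lattice, the $\sigma$ and $\tau$ walls cannot overlap. They form the critical $O(2)$ loop model, with two colours of weight one [5]. Set $g=1+\delta$.

To first order in $\delta$, this loop gas is perturbed by its marginal operators. One is the thermal operator, which ignores colours. The others are four-leg vertices, which are rotation invariant and vanish when two neighbouring legs are joined.

Give weight $\alpha$ to a contact between two lines of the same colour, that is, $\alpha/2$ to each of the two planar connections. Give weight $\beta$ to a crossing of different colours. The vanishing condition then assigns weight $-\alpha$ to a contact of different colours.

Such a vertex affects a two-leg operator only when both legs pass through it, since any other planar arrangement joins two of its neighbouring legs. The shift of the dimension is therefore a common thermal term $\delta_0$ minus the eigenvalue of the vertex on the pair of legs. A common factor has been absorbed in $\alpha$ and $\beta$.

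The eigenvalue is $2\alpha$ for $\mathcal E_\sigma-\mathcal E_\tau$ and $\beta-\alpha$ for $\mu_\sigma\mu_\tau$. For the $\sigma$ wall it is $\alpha/2$, because its two legs may not be joined. Using (5),

$$\delta_0-2\alpha=\frac\delta2,\qquad \delta_0+\alpha-\beta=-\frac\delta2,\qquad x_s=\frac12+\delta_0-\frac\alpha2 .\tag{7}$$

It remains to find $\delta_0$. The local theory at $g=1$ is a $Z_2$ orbifold of $SU(2)_1$ [12]. The thermal operator is $\mathbf J\cdot\bar{\mathbf J}$, and the AT line is generated by a single component $yJ^1\bar J^1$.

The two local operators above belong to a triplet, on which $\mathbf J\cdot\bar{\mathbf J}=1/4$ and $J^1\bar J^1=\pm1/4$. Thus $|y|/4=\delta/2$. Four-leg operators are orthogonal to the thermal operator, so the thermal part of the perturbation is $(y/3)\,\mathbf J\cdot\bar{\mathbf J}$. This gives $\delta_0=y/12=\pm\delta/6$.

The lower sign gives $\beta=0$ and $x_s=1/2$. It describes a fixed line on which the two colours never cross. In the AT model they do cross, being independent at $g=2$. The upper sign therefore applies, with $\alpha=-\delta/6$ and $x_s=1/2+\delta/4$. By (6),

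$$d_s=\frac32-\frac{4-g}{16}+O\big((4-g)^2\big).\tag{8}$$

## FK interfaces

*Field theory.* At $K_4=0$ the FK loops of $\sigma$ are described by a Coulomb gas [1]. Normalize its boson so that $e^{ia\varphi}$ has dimension $a^2$ without background charge. The screening operator is $e^{2ib\varphi}$ and $\mathcal E_\sigma=e^{-ib\varphi}$, with $b^2=2/3$. The spin $\tau$ gives a Majorana fermion, with $\mathcal E_\tau\propto\psi\bar\psi$. The coupled model is therefore

$$S=S_0[\varphi,\psi]+\int d^2r\,\big(\lambda_0\,e^{2ib\varphi}+\lambda\,\psi\bar\psi\,e^{-ib\varphi}\big).\tag{9}$$

We work on a cylinder of circumference $R$. At $\lambda=0$ the state of charge $u/b$ has dimension $\frac32u^2-\frac1{24}$, and non-contractible loops have weight $w=2\cos(3\pi u/2)$.

The two-leg module of the periodic Temperley-Lieb algebra is a submodule of the zero-leg module with $|w|=\sqrt2$ [13]. The AT transfer matrix is a combination of Temperley-Lieb generators whose coefficients act only on $\tau$, so the inclusion persists for $K_4\ne0$.

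Consequently $x_{FK}$ is the continuation in $\lambda$ of the level $u=1/2$, which starts at $1/3$. The operator $\mathcal E_\sigma$ has $u=5/6$ and lies in the same sector. We compute both levels and then eliminate $\lambda$.

*Bethe equations.* Energy-coupled minimal models are known to lead to integrable Toda theories [14]. We exploit this by letting $b$ vary, with $\epsilon=2-3b^2>0$. Then (9) is the imaginary $B^{(1)}(0,1)$ Toda theory, with a mass $M$ given by $M^{2\epsilon}\propto\lambda_0\lambda^2$.

Vernier, Jacobsen and Saleur identified this theory as the scaling limit of the staggered Izergin-Korepin chain in regime II [15], and we rely on that identification. The anisotropy is $\gamma=\pi(1-b^2)$ and the twist is $t=e^{2\pi iu}$. With $q=e^{i\gamma}$, the zeros of the Baxter function $Q(\zeta)$ satisfy

$$t\,Q(q^2\zeta)\,Q(-\zeta/q)+Q(\zeta/q^2)\,Q(-q\zeta)=0 .\tag{10}$$

The source terms have been absorbed in the asymptotics of $Q$.

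The zeros form two-strings near the rays $\arg\zeta=\pm\eta$, where $\eta=(\pi-\gamma)/2$ [15,16]. In terms of the rapidity $\theta$, defined by $\zeta=e^{\epsilon\theta}$, their density is $(MR/2\pi)\cosh\theta$. Define

$$A(\theta)=Q(\zeta e^{i\eta}),\qquad B(\theta)=Q(\zeta e^{-i\eta}),\qquad C(\theta)=Q(-\zeta).$$

Since $\pi\epsilon=3\gamma-\pi$, Eq. (10) says that the transfer-matrix eigenvalue

$$\Lambda=\frac{tA(\theta)A(\theta+i\pi)+C(\theta+\frac{i\pi}2)\,C(\theta-\frac{i\pi}2)+t^{-1}B(\theta)B(\theta-i\pi)}{A(\theta)B(\theta)}\tag{11}$$

has no poles.

*The marginal limit.* The AT model is recovered as $\epsilon\to0$ at fixed $(MR)^{\epsilon}$. We hold fixed

$$s=\tfrac32\,\epsilon\,\theta,\qquad \ell=\tfrac32\,\epsilon\ln(1/MR).$$

Then $\lambda^2\propto e^{-4\ell/3}$, and $\ell$ is the same for all states. The strings become dense for $|s|>\ell$ and leave a gap for $|s|<\ell$.

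In each of the two sectors bounded by the rays, $\ln Q$ is a combination of $e^{\pm\theta}$ plus a remainder. We assume that the string pattern persists in the limit. We also assume that the remainder becomes a function of $s$, with ratios of $A,B,C$ tending to constants as $s\to\pm\infty$.

The terms $e^{\pm\theta}$ change sign under a shift by $i\pi$. They cancel in each product in the numerator of (11), and so give only an overall factor, which we drop.

In the limit $\eta=\pi/3$, so $s\to s+i\pi$ permutes $(A,B,C)\to(C,A,B)$. The values $\Lambda_0=\Lambda(s)$ and $\Lambda_{1,2}=\Lambda(s\pm i\pi)$ are

$$\Lambda_0=\frac{tA^2+C^2+B^2/t}{AB},\quad \Lambda_1=\frac{tC^2+B^2+A^2/t}{CA},\quad \Lambda_2=\frac{tB^2+A^2+C^2/t}{BC}.\tag{12}$$

Direct expansion gives

$$\Lambda_0^2+\Lambda_1^2+\Lambda_2^2-\Lambda_0\Lambda_1\Lambda_2=2-t^3-t^{-3}.\tag{13}$$

A cubic relation at this root of unity is also known for the lattice model [17].

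We next need the jumps across the strings. Put $z=e^{iMR\sinh\theta}$, which is small just above the real axis. For real $|s|>\ell$, up to the exponential factors already discussed,

$$A(\theta)=A_\uparrow+A_\downarrow z,\qquad B(\theta)=B_\uparrow z^{-1}+B_\downarrow .$$

The arrows denote boundary values from above and below. The shifted arguments in (11) lie away from the zeros, so $A(\theta+i\pi)=A_\uparrow$ and $B(\theta-i\pi)=B_\downarrow$.

The numerator of (11) must vanish at $z=-A_\uparrow/A_\downarrow$ and at $z=-B_\uparrow/B_\downarrow$. These two conditions read

$$A_\downarrow B_\uparrow-A_\uparrow B_\downarrow=C^2\,\frac{tA_\uparrow}{B_\downarrow}=C^2\,\frac{B_\downarrow}{tA_\uparrow}.$$

Thus $B_\downarrow=\pm tA_\uparrow$. The sign is a quantum number, and both levels we need will be found with the sign $+$:

$$B_\downarrow=tA_\uparrow,\qquad A_\downarrow B_\uparrow=tA_\uparrow^2+C^2 .\tag{14}$$

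Inserting (14) in (12) gives $\Lambda_0=(A_\downarrow+B_\uparrow/t)/A_\uparrow$ on both sides of the axis. It also gives

$$\Lambda_1^\downarrow=\Lambda_2^\uparrow=\frac{tB_\uparrow+A_\downarrow/t}{C},\qquad \Lambda_1^\uparrow+\Lambda_2^\downarrow=\Lambda_0\Lambda_1^\downarrow .\tag{15}$$

So $\Lambda(s)$ is analytic in the strip $|\mathrm{Im}\,s|<\pi$. Its values on the two sides of the strip are equal for $|\mathrm{Re}\,s|>\ell$, and are related by (13) in the gap.

*Solution.* For both $u=1/2$ and $u=5/6$ we have $t^3=-1$, and the right side of (13) equals 4. The equation is then satisfied by $\Lambda_j=2\cos a_j$ whenever $a_1+a_2\pm a_0\in2\pi\mathbb Z$. This makes the problem linear. Take

$$\Lambda(s)=2\cos a(s),\qquad a(s)=\pi\mp\pi\int_{-\ell}^{\ell}k(s-s')f_\pm(s')\,ds'.\tag{16}$$

By (2), $a=\pi f_\pm$ in the gap. The kernel obeys $k(s+i\pi-i0)+k(s-i\pi+i0)=\delta(s)$. Therefore

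$$a(s+i\pi)+a(s-i\pi)=\begin{cases}2\pi\mp a(s),&|s|<\ell,\\[2pt] 2\pi,&|s|>\ell.\end{cases}\tag{17}$$

The first line gives (13) and continues $\Lambda$ to a $3\pi i$-periodic function. The second gives the first relation in (15). The continuation has $\Lambda_1^\uparrow=2\cos(a_0\pm a_2^\uparrow)$ and $\Lambda_2^\downarrow=2\cos(a_0\pm a_1^\downarrow)$. Since $a_1^\downarrow+a_2^\uparrow=2\pi$, the last relation in (15) follows as well.

*Energy.* The finite-size energy comes from the two edges of the root distribution. The jump in (17) makes $\mathrm{Im}\,a(s\pm i\pi)$ diverge logarithmically as $s\to\ell$. Thus $\Lambda_{1,2}$ diverge while $\Lambda_0$ stays finite. Since $|A|=|B|$ in the gap, Eq. (12) requires $C/A\to0$.

The middle term of (11) therefore drops out in the edge region $|s-\ell|\sim\epsilon$. There $A$ and $B$ must have the same zeros. Up to a nonvanishing factor, (11) becomes

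$$\Lambda(\theta)A(\theta)=e^{2\pi ip}A(\theta+i\pi)+e^{-2\pi ip}A(\theta-i\pi).$$

Matching to the gap gives $2\cos2\pi p=\Lambda(s=\ell)$.

This is the Baxter equation for one edge of the twisted Heisenberg chain, with root density proportional to $e^\theta$. Such an edge contributes $(2\pi/R)(p^2-1/24)$ to the energy [18]. Since $c=1$, each edge carries conformal weight $p^2$. For the solutions (16), $p=f_\pm(\ell)/2$ up to an integer, and so

$$x=\tfrac12 f_\pm(\ell)^2 .\tag{18}$$

The solutions and the branch of $p$ are identified by the limit $\ell\to\infty$. Because $\int k=1/2$, the Wiener-Hopf edge values are $f_\pm(\ell)^2\to(1\pm\frac12)^{-1}$. So $x\to1/3$ for $f_+$ and $x\to1$ for $f_-$. In the middle of the gap, $\Lambda\to-1$ and $\Lambda\to2$ respectively. These are the values $1+2\cos2\pi u$ required at $u=1/2$ and $u=5/6$.

The integral operator in (2) has norm at most $1/2$, so both solutions continue uniquely to all $\ell$. The first is the hull level. The second is the lower of the two energy levels, $\min(2/g,g/2)$. This gives (3).

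The Neumann series for $f_-(\ell)$ has positive terms that grow with $\ell$. Each $g\in(2,4]$ thus corresponds to exactly one $\ell$. Equation (18) has the form of a dressed-charge formula [19], although here $[-\ell,\ell]$ is the interval free of roots.

## Checks

*The Potts point.* At $\ell=0$ we have $f_\pm=1$, so $g=4$ and $d_{FK}=3/2$. This is the known value, although the derivation started from the Ising point and used no information about $g=4$. Iterating (2) gives $f_\pm(\ell)^2=1\mp\ell/\pi+3\ell^2/4\pi^2+O(\ell^3)$, and hence

$$d_{FK}=\frac32+\frac{4-g}8-\frac{(4-g)^2}{64}+O\big((4-g)^3\big).\tag{19}$$

*The slope at the Potts point.* The method used for (8) gives the linear term of (19) without the Bethe ansatz. At $g=4$ each Potts loop consists of a $\sigma$ strand and a $\tau$ strand. Two Potts legs split into three states of quantum dimension one: a $\sigma$ hull, a $\tau$ hull, or both. The four-leg vertex is traceless and symmetric under $\sigma\leftrightarrow\tau$, so its eigenvalues are proportional to $(1,1,-2)$.

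The anisotropy of the Heisenberg chain, which realizes the same loop gas, has these same eigenvalues on the triplet. The one-loop flow and the first-order shifts depend on the vertex only through its eigenvalues. They are therefore those of the XXZ line, where the $S^z=\pm1$ triplet levels move oppositely to the singlet. The singlet is the energy operator. Thus $\delta x_{FK}=-\delta x_T=-(4-g)/8$, in agreement with (19).

*The relation $x_Tx_{CR}=1$.* The functional equations have a third solution, odd in $s$. Let $F=a(s+i\pi)+a(s-i\pi)$, so that $a=k*F$. Impose $F=a$ in the gap, $F=2\pi$ for $s>\ell$ and $F=-2\pi$ for $s<-\ell$.

Write the jump of $F$ at each edge as $2\pi p$. Then $\Lambda(\ell)=2\cos2\pi p$ and

$$F'-k*F'=2\pi p\,[\delta(s-\ell)+\delta(s+\ell)]\quad\text{on }[-\ell,\ell].$$

Integrating against $f_-$ and using $\int F'=4\pi$ gives $p=1/f_-(\ell)$. This level has $x=2/f_-(\ell)^2$, the inverse of the energy level in (18). The known relation $x_Tx_{CR}=1$ is reproduced for every $\ell$.

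*Second order at the decoupling point.* The Fourier transform of $k$ is $\hat k(\omega)=1/(2\cosh\pi\omega)$. We have $1\pm\hat k(iv)=1/[G_\pm(v)G_\pm(-v)]$, with

$$G_\pm(v)=\frac{\Gamma\big(\frac{v+v_\pm}2\big)\,\Gamma\big(1+\frac{v-v_\pm}2\big)}{\Gamma\big(\frac14+\frac v2\big)\,\Gamma\big(\frac34+\frac v2\big)},\qquad v_+=\tfrac23,\quad v_-=\tfrac13 .$$

Let $r_\pm$ be the resolvent kernel of (2). Differentiating (2) gives $\frac{d}{d\ell}\ln f_\pm(\ell)=-2r_\pm(\ell,-\ell)$. For large $\ell$ the resolvent is dominated by the zero of $1\pm\hat k$ at $v=v_\pm$:

$$r_\pm(\ell,-\ell)\simeq\pm\frac{e^{-2v_\pm\ell}}{\sqrt3\,\pi\,G_\pm(v_\pm)^2}.$$

Here $G_+(\frac23)=4\sqrt2\,\pi/\Gamma(\frac13)^3$ and $G_-(\frac13)=\sqrt3\,\Gamma(\frac13)^3/(2\sqrt2\,\pi^2)$. Setting $N=\sqrt3\,\Gamma(\frac13)^6/(32\pi^3)$, we obtain

$$x_{FK}\simeq\tfrac13\big(1+Ne^{-4\ell/3}\big),\qquad x_T\simeq1-\frac{e^{-2\ell/3}}{2N}.$$

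Eliminating $\ell$,

$$d_{FK}=\frac53-\frac{N^3}{3}\,(g-2)^2+\dots\tag{20}$$

In conformal perturbation theory, $g-2=4\pi\lambda$ and $\delta x_{FK}=2I\lambda^2$. Here $-4I$ is the coefficient of the logarithm in the double integral of two perturbations around the hull operator. Equation (20) thus predicts

$$I=\frac{8\pi^2N^3}{3}=\frac{\sqrt3\;\Gamma(1/3)^{18}}{4096\,\pi^7}=7.0710\ldots$$

Jacobsen *et al.* evaluated this same integral in their study of the random-bond Potts model. Their Eq. (5) gives $7.0710$ [20].

## Duality

Combining (8) and (19),

$$(d_s-1)(d_{FK}-1)=\frac14+\frac{4-g}{32}+O\big((4-g)^2\big).\tag{21}$$

The duality (1) fails at first order away from the Potts point. This conclusion does not rest on the Bethe ansatz, since both slopes follow from conformal perturbation theory. Nor does it rest on the choice of sign made after (7): the other sign would double the violation.

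At the FZ point, (3) can be evaluated by hand, because $f_\pm$ vary by only about one percent over the interval. Let $k_1=\arctan(\sinh\ell)/2\pi$, and let $k_2$ be the mean over $s$ of $\int_{-\ell}^\ell k(s-s')\,ds'$. Replacing $f_\pm$ by its mean under the integral gives

$$f_\pm(\ell)\simeq1\mp\frac{k_1}{1\pm k_2},$$

with an error below $10^{-4}$. The condition $f_-(\ell)^2=4/3$ gives $\ell\simeq0.9523$, $k_1\simeq0.1328$ and $k_2\simeq0.1416$. Then $f_+(\ell)\simeq0.8837$, and

$$d_{FK}(g=3)\simeq1.610 .\tag{22}$$

This is close to $8/5$ but not equal to it. Equation (1) would require $d_s\simeq1.410$. That lies below the measured $1.432(5)$ [5] and below the range $1.42$–$1.44$ estimated in [7]. Differences of this size are comparable to the finite-size drifts seen in the simulations, which explains why the duality appeared to hold.

In summary, the FK hull dimension of the AT model is given along the whole critical line by (2) and (3). It is not dual to the spin interface dimension in the sense of (1). It is instead tied to the thermal exponent, by a change of sign of the kernel in one integral equation. Equations (13) and (15) hold for any weight of the non-contractible loops, and so also give access to the nesting statistics of the FK clusters. For a generic weight they remain nonlinear, and we have not solved them.
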